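\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{defn}{Definition}
\newtheorem{te}{Theorem}
\newtheorem{lema}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Sharp Bounds on the Guaranteed Error Correction Capability of LDPC Codes of Given Column Weight and Girth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The number of errors that bit flipping is guaranteed to correct in an LDPC code of column weight $\gamma\geq3$ and girth at least $2g$ is studied. With $n_0$ denoting the Moore bound, it is shown that the parallel algorithm corrects every error pattern of weight less than
\[
\min\Bigl\{n_0(\lceil\gamma/2\rceil,g),\ \tfrac12\,n_0(\lfloor\gamma/2\rfloor+1,2\lceil g/2\rceil)\Bigr\}.
\]
This improves the bound $n_0(\gamma/2,g)/2$ of Chilappagari, Nguyen, Vasi\'c and Marcellin by a factor exponential in $g$ when $\gamma$ is odd, and by a factor of two when $\gamma$ is even and $g$ is odd or large. The new bound is attained if and only if a corresponding Moore graph exists. In particular, it is exact at every girth for column weights three and four. For all $\gamma$ and $g$, the least weight of an uncorrectable pattern is shown to equal the order of a $(\lceil\gamma/2\rceil,g)$-cage up to a factor depending only on $\gamma$. Improved bounds are also obtained for the serial algorithm.
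\end{abstract}

\begin{center}\textbf{\small Index Terms}\end{center}
{\small Low-density parity-check codes, bit flipping algorithms, girth, Moore bound, cage graphs, error correction capability}

\section{Introduction}\label{intro}
Bit flipping is the simplest iterative method of decoding low-density parity-check (LDPC) codes \cite{gallager}. Zyablov and Pinsker \cite{zyablov} proved that it corrects a constant fraction of worst case errors for most regular codes of column weight at least five, and Burshtein \cite{burshtein} extended this to column weight four. Sipser and Spielman \cite{sipser} showed that good expansion of the Tanner graph is sufficient. Expansion is hard to verify for a given code, so it is natural to ask what can be guaranteed from the column weight and the girth alone.

Chilappagari, Nguyen, Vasi\'c and Marcellin \cite{cnvm} gave the first general answer. Their main theorem states that, for column weight $\gamma\geq4$ and girth $2g$, every set of fewer than $n_0(\gamma/2,g)$ variable nodes expands by a factor of $3\gamma/4$, where $n_0$ is the Moore bound. They deduced that bit flipping corrects every pattern of weight less than $n_0(\gamma/2,g)/2$. They also built trapping sets from $(\lceil\gamma/2\rceil,g)$-cage graphs, and raised the problem of closing the gap between the two bounds. Nguyen, Vasi\'c and Marcellin \cite{twobit} observed that for $\gamma=3$ the parallel algorithm can oscillate on a cycle, which limits its guarantee to $\lceil g/2\rceil-1$ errors. Tillich \cite{tillich} and Santini \textit{et al.} \cite{santini} analyzed a single round of decoding. For girth at least six their guarantee is $\lfloor\gamma/2\rfloor$ errors, which improves on \cite{cnvm} only for small girth. We know of no other improvement of the bound in \cite{cnvm}.

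In this paper we prove a bound for the parallel algorithm and determine when it is attained. Put
\begin{equation}\label{ab}
a=\lceil\gamma/2\rceil,\qquad b=\lfloor\gamma/2\rfloor+1,
\end{equation}
and
\begin{equation}\label{W}
W(\gamma,g)=\min\Bigl\{n_0(a,g),\ \tfrac12\,n_0(b,2\lceil g/2\rceil)\Bigr\}.
\end{equation}
We show that every pattern of weight less than $W(\gamma,g)$ is corrected, and that this is best possible precisely when a Moore graph realizes the minimum in (\ref{W}). The two terms correspond to two kinds of failure: a fixed point on an $a$-regular graph, and an oscillation between the sides of a bipartite $b$-regular graph.

Moore graphs are rare, so we also prove a lower bound in terms of the cage order $n_c(a,g)$ itself. For both the parallel and the serial algorithm, the least weight of an uncorrectable pattern lies between $n_c(a,g)/(2a^2)$ and $n_c(a,g)$. Thus, for each column weight, the upper bound of \cite{cnvm} has the right order of magnitude, whatever the true growth of cages may be.

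Our approach does not pass through expansion. From \cite{sipser} we keep the plan of showing that the set of errors shrinks in each round, and from \cite{cnvm} the device of replacing each check node by a star. We then count edges and walks in the graph formed by the errors before and after a round, using the method of Alon, Hoory and Linial \cite{ahl} and Hoory \cite{hoory}. The bound in terms of cages follows the whole run of the decoder, with an edge count familiar from bootstrap percolation (see, e.g., \cite{contagious}).

Section \ref{prelim} fixes the notation and recalls the known results. The main theorem is proved in Section \ref{main}. Section \ref{cages} characterizes the cases of equality and gives the bound in terms of cages. Section \ref{serial} treats the serial algorithm, and Section \ref{concl} lists what remains open.

\section{Preliminaries}\label{prelim}
This section collects the facts about graphs and decoders that we need. Throughout, $\gamma\geq3$ and $g\geq3$ are integers, and $a$ and $b$ are given by (\ref{ab}). Thus $b=a$ for odd $\gamma$ and $b=a+1$ for even $\gamma$.

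\subsection{Graph Theory Notation}
Graphs are finite and simple, $d(v)$ is the degree of $v$, and a forest has infinite girth. A walk is \textit{non-backtracking} if it never traverses the same edge twice in succession. A closed non-backtracking walk of positive length contains a cycle, and so does the union of two different non-backtracking walks with the same ends.

A map from a graph $K$ to a graph $H$ is \textit{locally injective} if it sends edges to edges and sends distinct edges at a node to distinct edges. Such a map preserves non-backtracking walks. Hence the girth of $K$ is at least that of $H$.

For real $\delta\geq2$, the \textit{Moore bound} is
\[
n_0(\delta,2r+1)=1+\delta\sum_{i=0}^{r-1}(\delta-1)^i,\qquad
n_0(\delta,2r)=2\sum_{i=0}^{r-1}(\delta-1)^i .
\]
It is strictly increasing in $\delta$. The next lemma is due to Hoory \cite{hoory}. We include the proof, in the entropy form of \cite{babu}.

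\begin{lema}\label{walks}
Let $\Gamma$ be a bipartite graph with $s$ nodes on each side, $\delta s$ edges and minimum degree at least two. For each $k\geq1$, at least $s\delta(\delta-1)^{k-1}$ non-backtracking walks of length $k$ start on each side.
\end{lema}
\begin{IEEEproof}
Choose a uniformly random edge, directed away from the given side, and continue with uniformly random non-backtracking steps. Every edge of this walk is uniformly distributed. So each of the $k-1$ steps after the first has conditional entropy
\[
\frac{1}{\delta s}\sum_v d(v)\log(d(v)-1),
\]
where $v$ ranges over one side. This is at least $\log(\delta-1)$, since $x\log(x-1)$ is convex for $x\geq2$. The entropy of the walk is therefore at least $\log(\delta s)+(k-1)\log(\delta-1)$, and it is at most the logarithm of the number of walks.
\end{IEEEproof}

\begin{te}[Alon, Hoory and Linial \cite{ahl}]\label{moore}
A graph $H$ with $n\geq1$ nodes, girth at least $g$ and average degree at least $\delta\geq2$ satisfies $n\geq n_0(\delta,g)$. If equality holds, then $H$ is $\delta$-regular.
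\end{te}

\textit{Note:} The inequality is the theorem of \cite{ahl}. The case of equality follows from its proof, as we now check. Let $n=n_0(\delta,g)$. The average degree is then exactly $\delta$. The minimum degree is at least two, since deleting a node of smaller degree would not lower the average. If $g=3$, then $H$ is complete. Otherwise let $r=\lfloor g/2\rfloor\geq2$, and let $M_k$ be the number of non-backtracking walks of length $k$. Lemma \ref{walks}, applied to the bipartite double cover of $H$, gives $M_k\geq n\delta(\delta-1)^{k-1}$. For $M_2=\sum_v d(v)(d(v)-1)$ this is strict unless $H$ is regular. If $g$ is odd, non-backtracking walks of length at most $r$ from a given node have different ends, so $\sum_{k=1}^rM_k\leq n(n-1)$. If $g$ is even, the same holds for such walks that begin with a given edge in either direction, so $\sum_{k=1}^rM_k\leq n^2\delta/2$. In both cases an irregular $H$ would have $n>n_0(\delta,g)$.

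\subsection{LDPC Codes and Decoding Algorithms}
A Tanner graph $G$ is a bipartite graph on variable nodes and check nodes \cite{tanner}. It is $\gamma$-left regular if every variable node has degree $\gamma$, and $(\gamma,\rho)$ regular if, in addition, every check node has degree $\rho$. A variable is \textit{corrupt} if its current value differs from the transmitted one. A check is \textit{unsatisfied} if it has an odd number of corrupt neighbors, and \textit{satisfied} otherwise. A variable is \textit{flippable} if more than half of its checks are unsatisfied.

In each round, the \textit{parallel} bit flipping algorithm flips all flippable variables, and the \textit{serial} algorithm flips one of them, chosen arbitrarily \cite{sipser}. Both halt when no variable is flippable. The serial algorithm always halts, because every flip lowers the number of unsatisfied checks.

\begin{lema}\label{rule}
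Suppose that all variable nodes have degree at least $\gamma$, and let $Y$ be the set of corrupt variables.
\begin{enumerate}
\item If $v\in Y$ is not flippable, then at least $a$ checks of $v$ have a neighbor in $Y\setminus\{v\}$.
\item If $v\notin Y$ is flippable, then at least $b$ checks of $v$ have a neighbor in $Y$.
\end{enumerate}
\end{lema}
\begin{IEEEproof}
In the first case $v$ has at least $a$ satisfied checks, and each has a second corrupt neighbor. In the second case $v$ has at least $b$ unsatisfied checks, and each has a corrupt neighbor.
\end{IEEEproof}

\subsection{Decoding Failures and Trapping Sets}
\begin{defn}
A set of variable nodes is a \textit{failure set} if the decoder, started with exactly these variables corrupt, never reaches the transmitted codeword. For the serial algorithm we require this for some order of flips. A nonempty set of corrupt variables that leaves no variable flippable is a \textit{trapping set}.
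\end{defn}

\begin{defn}
The least size of a failure set, over all $\gamma$-left regular Tanner graphs of girth at least $2g$, is denoted by $\tau_p(\gamma,g)$ for the parallel algorithm and by $\tau_s(\gamma,g)$ for the serial algorithm.
\end{defn}

The guaranteed error correction capabilities are $\tau_p-1$ and $\tau_s-1$. In this notation, the lower bound of \cite{cnvm} reads $\tau_p,\tau_s\geq n_0(\gamma/2,g)/2$ for $\gamma\geq4$.

\section{Column Weight, Girth and Error Correction}\label{main}
In this section we show that a round of the parallel algorithm shrinks every nonempty set of fewer than $W(\gamma,g)$ errors. We first pass from the Tanner graph to a graph on the variable nodes.

\subsection{Definitions}
Let $G$ be a Tanner graph of girth at least $2g$. The following is the inverse edge-vertex incidence graph of \cite{cnvm}, with the roots selected by an ordering.

\begin{defn}
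Let $S$ be a linearly ordered set of variable nodes. The \textit{star graph} $H(S)$ has node set $S$. For each check with a neighbor in $S$, the first such neighbor is joined to all the others.
\end{defn}

\begin{lema}\label{star}
The graph $H(S)$ has girth at least $g$. If $S'$ is an initial segment of $S$, and $k$ checks of a node $v\in S$ have a neighbor in $S'\setminus\{v\}$, then $v$ has at least $k$ neighbors in $S'$ in the graph $H(S)$.
\end{lema}
\begin{IEEEproof}
Two variables share at most one check, so every edge of $H(S)$ is labeled by a unique check. A star has no cycles, so a cycle of length $\ell$ in $H(S)$ carries at least two labels. Cut it into maximal paths of constant label, and replace each by the path of length two through that check. The result is a closed non-backtracking walk in $G$ of length at most $2\ell$. Hence $\ell\geq g$.

For each of the $k$ checks, the center of its star lies in $S'$. If the center is not $v$, it is adjacent to $v$. If it is $v$, then $v$ is adjacent to the check's other neighbor in $S'$. Different checks give different neighbors.
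\end{IEEEproof}

\begin{defn}
The pair $(\gamma,g)$ is a \textit{Moore pair} if there is a graph of girth at least $g$ that is either $a$-regular with $W(\gamma,g)$ nodes, or bipartite and $b$-regular with $2W(\gamma,g)$ nodes.
\end{defn}

By (\ref{W}) and Theorem \ref{moore}, any such graph attains the Moore bound.

\subsection{The Main Theorem}
\begin{te}\label{thmmain}
Let $G$ be a Tanner graph of girth at least $2g$ whose variable nodes all have degree at least $\gamma\geq3$. Let $Y\neq\emptyset$ and $Z$ be the sets of corrupt variables before and after one round of parallel bit flipping. If $|Z|\geq|Y|$, then $|Y|\geq W(\gamma,g)$, and equality is possible only if $(\gamma,g)$ is a Moore pair.
\end{te}
\begin{IEEEproof}
Write $w=|Y|$ and $W=W(\gamma,g)$. Order $Y\cup Z$ with $Y$ first, and let $H=H(Y\cup Z)$. By Lemmas \ref{rule} and \ref{star}, $H$ has girth at least $g$ and the following property:
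\begin{itemize}
\item[$(*)$] each node of $Z\cap Y$ has at least $a$ neighbors in $Y$, and each node of $Z\setminus Y$ has at least $b$ neighbors in $Y$.
\end{itemize}
Nothing else about the decoder will be used. So we may replace $Z$ by a subset of size $w$ and restrict $H$ to $Y\cup Z$.

Form a bipartite graph $\Gamma$ whose sides are disjoint copies of $Y$ and $Z$. Join each $z\in Z$ to exactly $a$ of its $H$-neighbors in $Y$ if $z\in Y$, and to exactly $b$ of them if $z\notin Y$. The natural map from $\Gamma$ to $H$ is locally injective. As $\Gamma$ is bipartite, its girth is at least $2\lceil g/2\rceil$. We distinguish three cases.

\begin{lema}
The theorem holds if $\gamma$ is odd.
\end{lema}
\begin{IEEEproof}
Here $a=b$, so $\Gamma$ has $2w$ nodes and average degree $b$. Theorem \ref{moore} gives $2w\geq n_0(b,2\lceil g/2\rceil)\geq2W$. If $w=W$, then $\Gamma$ is $b$-regular.
\end{IEEEproof}

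In the remaining cases $\gamma=2d$ with $d\geq2$, so that $a=d$ and $b=d+1$.

\begin{lema}
The theorem holds if $\gamma$ and $g$ are even.
\end{lema}
\begin{IEEEproof}
Let $g=2r$ and $P(\lambda)=\sum_{i=0}^{r-1}\lambda^i$. Then $W=\min\{2P(d-1),P(d)\}$.

Put $k=|Z\setminus Y|$, so that $H$ has $n=w+k$ nodes. By $(*)$, at least $(d+1)k$ edges join $Z\setminus Y$ to $Y$, and at least $d(w-k)/2$ edges lie inside $Y$. The total is at least $dn/2+k$. Hence the average degree is at least $d+x$, where $x=2k/n\in[0,1]$. Since $w=(1-x/2)n$, Theorem \ref{moore} gives
\begin{equation}\label{interp}
w\geq(2-x)P(d-1+x).
\end{equation}

We claim that $1/P$ is strictly convex on $[1,\infty)$. For $\lambda\geq1$ the terms $\lambda^i$ are nondecreasing in $i$, so
\[
\lambda P'=\sum_{i=0}^{r-1}i\lambda^i\geq\frac{r-1}{2}P,\qquad
\lambda^2P''=\sum_{i=0}^{r-1}i(i-1)\lambda^i<(r-1)\lambda P'.
\]
These inequalities give $PP''<2(P')^2$, which proves the claim. It follows that
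\[
\frac{1}{P(d-1+x)}\leq\frac{1-x}{P(d-1)}+\frac{x}{P(d)}\leq\frac{2(1-x)+x}{W}=\frac{2-x}{W}.
\]
Together with (\ref{interp}), this gives $w\geq W$.

If $w=W$, strict convexity forces $x=0$ or $x=1$. If $x=0$, then $H$ has $W\leq n_0(d,g)$ nodes and average degree at least $d$. If $x=1$, then $\Gamma$ has $2W\leq n_0(d+1,g)$ nodes and average degree $d+1$. In either case Theorem \ref{moore} shows that $(\gamma,g)$ is a Moore pair.
\end{IEEEproof}

For odd $g$ the average degree of $H$ does not give enough, and we count walks instead. The point is that a walk arriving at a node of $Z$ always leads to $d$ nodes of $Y$, whether or not that node lies in $Y$.

\begin{lema}
The theorem holds if $\gamma$ is even and $g$ is odd.
\end{lema}
\begin{IEEEproof}
Let $g=2r+1$. We first prune $\Gamma$. While some node on the $Y$ side has degree at most one, delete it together with one node on the $Z$ side, taking its neighbor if it has one. The sides remain equal in size, and the surviving nodes on the $Z$ side keep all their edges. Hence the sides never become smaller than $d$. We end with a graph $\Gamma'$ of minimum degree at least two, whose sides $Y'$ and $Z'$ have the same size $s$. It has $\delta s$ edges, where $\delta\geq d$, and $\delta=d$ only if $Z'\subseteq Y$.

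The \textit{roots} are the nodes of $Y'$ if $r$ is even, and the nodes of $Z'$ if $r$ is odd. Call a walk in $H$ \textit{good} if it is non-backtracking, starts at a root, ends in $Y$ and has length at most $r$. Since the girth exceeds $2r$, good walks from the same root have different ends. So there are at most $sw$ good walks.

Let
\[
I=\{k:1\leq k\leq r-1,\ k\equiv r-1 \pmod 2\}.
\]
A non-backtracking walk in $\Gamma'$ that starts at a root and has length $k\in I$ ends at some $z\in Z'$. Regard it as a walk in $H$. By $(*)$ it yields $d$ good walks of length $k$ or $k+1$:
\begin{itemize}
\item if $z\in Y$, the walk itself and $d-1$ extensions by one edge;
\item if $z\notin Y$, $d$ extensions by one edge.
\end{itemize}
All elements of $I$ have the same parity, so different walks of $\Gamma'$ yield different good walks.

Each root also has $e$ good walks that have not yet been counted. If $r$ is even, we take $e=1$ and the walk of length zero. If $r$ is odd, we take $e=d+1$ and walks of length at most one, which exist by $(*)$. Lemma \ref{walks} now gives
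\begin{align}
w&\geq e+d\sum_{k\in I}\delta(\delta-1)^{k-1}\nonumber\\
&\geq e+d\sum_{k\in I}\bigl((d-1)^{k-1}+(d-1)^k\bigr)\label{oddcount}\\
&=1+d\sum_{i=0}^{r-1}(d-1)^i=n_0(d,g)\geq W.\nonumber
\end{align}

Suppose that $w=W$. If $r=1$, then $W=d+1$, and the complete graph $K_{d+1}$ shows that $(\gamma,g)$ is a Moore pair. If $r\geq2$, then $I\neq\emptyset$, and equality in (\ref{oddcount}) forces $\delta=d$. Hence $Y'\cup Z'\subseteq Y$. Each node of $Z'$ has at least $d$ neighbors in $Y'$, so the number of edges of $H$ inside $Y'\cup Z'$ is at least
\[
d\,|Z'\setminus Y'|+\frac d2\,|Z'\cap Y'|=\frac d2\,|Y'\cup Z'|.
\]
This subgraph has at most $W=n_0(d,g)$ nodes. By Theorem \ref{moore}, it is $d$-regular with exactly $W$ nodes.
\end{IEEEproof}

The three lemmas cover all cases.
\end{IEEEproof}

\begin{cor}\label{cormain}
If an LDPC code has all column weights at least $\gamma\geq3$ and girth at least $2g$, then parallel bit flipping corrects every pattern of $w<W(\gamma,g)$ errors within $w$ rounds.
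\end{cor}

\textit{Notes:}
\begin{enumerate}
\item We have $W(\gamma,g)>n_0(\gamma/2,g)/2$ for all $\gamma\geq4$ and $g\geq3$.
\item For odd $\gamma$, $W(\gamma,g)=\sum_{i=0}^{\lceil g/2\rceil-1}\bigl(\frac{\gamma-1}{2}\bigr)^i$. For fixed odd $\gamma\geq5$, this exceeds the bound of \cite{cnvm} by a factor of order $\bigl(\frac{\gamma-1}{\gamma-2}\bigr)^{g/2}$.
\item For even $\gamma$, $W(\gamma,g)=n_0(\gamma/2,g)$ whenever $g$ is odd or sufficiently large. This is twice the bound of \cite{cnvm}.
\end{enumerate}

\section{Cage Graphs and Failure Sets}\label{cages}
In this section we construct small failure sets and decide when Corollary \ref{cormain} is tight. We then show that cages govern the error correction capability for all parameters.

\begin{defn}
The least order of a $d$-regular graph of girth at least $g$ is denoted by $n_c(d,g)$. The least order of a bipartite such graph is denoted by $n_b(d,g)$.
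\end{defn}

The number $n_c(d,g)$ is the order of a $(d,g)$-cage; see the survey \cite{survey}. In the next theorem, the first construction is that of \cite{cnvm}, and the second extends the oscillation found in \cite{twobit} for $\gamma=3$.

\begin{te}\label{upper}
Both $\tau_p(\gamma,g)$ and $\tau_s(\gamma,g)$ are at most $\min\{n_c(a,g),\,n_b(b,g)/2\}$. For every $\rho\geq2$, failure sets of this size occur in $(\gamma,\rho)$ regular Tanner graphs of girth at least $2g$.
\end{te}
\begin{IEEEproof}
Let $K$ be an $a$-regular graph, or a bipartite $b$-regular graph, of girth at least $g$. Form a Tanner graph $G_K$ with a variable for each node of $K$ and a check of degree two for each edge. Add checks of degree one until every variable has degree $\gamma$. The girth of $G_K$ is at least $2g$.

If $K$ is $a$-regular and all variables are corrupt, then each has $a\geq\gamma/2$ satisfied checks. They form a trapping set.

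Now let $K$ be $b$-regular with sides $A$ and $B$, and let the corrupt set be $A$. Each node of $A$ has $\gamma$ unsatisfied checks, and each node of $B$ has $b>\gamma/2$. The parallel algorithm therefore alternates between $A$ and $B$ forever. The serial algorithm may flip the nodes of $B$ one after another, and it then halts at the trapping set $A\cup B$.

It remains to make the graph regular. Let $D=\sum_c(\rho-d(c))$, where $c$ ranges over the checks of $G_K$. Take $\rho$ copies of $G_K$, and $D$ copies of a $(\gamma,\rho)$ regular graph of girth at least $2g+2$, which exists by \cite{furedi}. Delete one check from each of the latter copies. This leaves $\rho D$ variables of degree $\gamma-1$, and any two of them in the same copy are at distance at least $2g$. Join each of them to one check in the copies of $G_K$, so that all checks reach degree $\rho$.

A cycle through a new edge contains a path between two of these variables within one copy, so the girth is still at least $2g$. A variable outside a given copy of $G_K$ is adjacent to at most one check of that copy. It is therefore never flippable while the errors are confined to that copy, and the failures described above persist.
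\end{IEEEproof}

\begin{cor}\label{exact}
We have $\tau_p(\gamma,g)\geq W(\gamma,g)$, with equality if and only if $(\gamma,g)$ is a Moore pair.
\end{cor}
\begin{IEEEproof}
The inequality is Corollary \ref{cormain}. For a Moore pair, Theorem \ref{upper} gives equality. Conversely, by Corollary \ref{cormain} a failure set of size $W(\gamma,g)$ cannot shrink in the first round. Theorem \ref{thmmain} then shows that $(\gamma,g)$ is a Moore pair.
\end{IEEEproof}

For $m\in\{3,4,6\}$ and every prime power $q$, there is a generalized $m$-gon of order $q$. Its incidence graph is bipartite and $(q+1)$-regular, with girth $2m$ and $n_0(q+1,2m)$ nodes \cite{survey}. These graphs, together with cycles and complete bipartite graphs, give the following exact values.
\begin{enumerate}
\item For every $g$, $\tau_p(3,g)=\lceil g/2\rceil$.
\item For every $g\neq4$, $\tau_p(4,g)=g$, while $\tau_p(4,4)=3$.
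\item For every $\gamma$, $\tau_p(\gamma,3)=\tau_p(\gamma,4)=\lfloor\gamma/2\rfloor+1$. Here the lower bound is already in \cite{tillich}.
\item If $q$ is a prime power, $m\in\{3,4,6\}$ and $g\in\{2m-1,2m\}$, then $\tau_p(2q+1,g)=1+q+\dots+q^{m-1}$.
\item If $q$ is a prime power and $m\in\{3,4,6\}$, then $\tau_p(2q,2m)=1+q+\dots+q^{m-1}$, provided that this number is at most $n_0(q,2m)$. The proviso holds for all large $q$.
\end{enumerate}
Table \ref{tab} compares the old and new guarantees for small parameters.

\begin{table}[ht]
\centering
\caption{Number of errors guaranteed to be corrected by parallel bit flipping, according to \cite{cnvm} and to Corollary \ref{cormain}. Bold entries are exact.}\label{tab}
\begin{tabular}{|c|c|c|c|c|}\hline
$\gamma$ & girth 10 & girth 12 & girth 14 & girth 16\\\hline
4 & 2 / \textbf{4} & 2 / \textbf{5} & 3 / \textbf{6} & 3 / \textbf{7}\\
5 & 3 / \textbf{6} & 4 / \textbf{6} & 6 / \textbf{14} & 8 / \textbf{14}\\
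6 & 4 / \textbf{9} & 6 / \textbf{12} & 10 / 21 & 14 / \textbf{29}\\
7 & 6 / \textbf{12} & 9 / \textbf{12} & 17 / \textbf{39} & 25 / \textbf{39}\\
8 & 8 / 16 & 12 / \textbf{20} & 26 / 52 & 39 / \textbf{79}\\\hline
\end{tabular}
\end{table}

\begin{cor}
For $g\in\{5,6,7,8,11,12\}$,
\[
\tau_p(\gamma,g)=(1+o(1))(\gamma/2)^{\lceil g/2\rceil-1}\qquad\text{as }\gamma\to\infty .
\]
\end{cor}
\begin{IEEEproof}
The lower bound follows from (\ref{W}) and Corollary \ref{cormain}. For the upper bound, let $q$ be the least prime with $q\geq b-1$, so that $q=(1+o(1))\gamma/2$. Remove perfect matchings from the incidence graph of a generalized $\lceil g/2\rceil$-gon of order $q$ until it is $b$-regular, and apply Theorem \ref{upper}.
\end{IEEEproof}

For large $g$ and $a\geq3$, it is not known how far $n_c(a,g)$ lies above the Moore bound. The next theorem closes the gap between the lower and upper bounds, up to a constant, without requiring that knowledge.

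\begin{te}\label{thmcage}
For all $\gamma\geq3$ and $g\geq3$, and for $\tau\in\{\tau_p,\tau_s\}$,
\[
\frac{n_c(a,g)}{2a^2}\leq\tau(\gamma,g)\leq n_c(a,g).
\]
\end{te}
\begin{IEEEproof}
The upper bound is contained in Theorem \ref{upper}. For the lower bound, consider a failing run of either algorithm that starts with $w$ errors. A decoder that has halted is regarded as keeping its state forever. Let $U$ be the set of variables that are corrupt at some time. Order $U$ by the time of first corruption, breaking ties arbitrarily. Let $R\subseteq U$ be the set of variables that are corrupt at infinitely many times.

\begin{lema}\label{run}
In $H(U)$, every node after the first $w$ has at least $b$ earlier neighbors. The set $R$ is nonempty, and $H(R)$ has minimum degree at least $a$.
\end{lema}
\begin{IEEEproof}
When a variable $v$ first becomes corrupt, at least $b$ of its checks have a corrupt neighbor, by Lemma \ref{rule}. These neighbors precede $v$, so Lemma \ref{star} gives the first claim.

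The run fails and the graph is finite, so $R\neq\emptyset$, and from some time on all corrupt variables lie in $R$. For the serial algorithm, $R$ is the final trapping set. For the parallel algorithm, each $v\in R$ is corrupt after some round that starts with all errors in $R$. In both cases Lemma \ref{rule} shows that at least $a$ checks of each $v\in R$ have a neighbor in $R\setminus\{v\}$. Now apply Lemma \ref{star}.
\end{IEEEproof}

We claim that some graph $J$ of girth at least $g$ and minimum degree at least $a$ has at most $aw$ nodes. If $|U|\leq aw$, take $J=H(R)$. Otherwise, the first $aw$ nodes of $H(U)$ span at least $b(a-1)w\geq(a-1)aw$ edges. Repeatedly delete nodes of degree less than $a$ from this subgraph. If all nodes were deleted, there would have been at most $(a-1)(aw-1)$ edges. So a nonempty graph $J$ remains, which proves the claim.

While some edge of $J$ has both ends of degree greater than $a$, delete it. Every remaining edge has an end of degree exactly $a$, so $J$ now has at most $a^2w$ edges. The following lemma then gives $n_c(a,g)\leq2a^2w$.

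\begin{lema}
If a graph $J$ has $m\geq1$ edges, minimum degree at least $a$ and girth at least $g$, then $n_c(a,g)\leq2m$.
\end{lema}
\begin{IEEEproof}
At each node $v$, label the incident edges $e$ bijectively by residues $\iota_v(e)$ modulo $d(v)$. Let $K$ have the $2m$ nodes $(v,i)$, where $i$ is a residue modulo $d(v)$. For each edge $e=uv$ of $J$ and each $j\in\{0,\dots,a-1\}$, join $(u,\iota_u(e)+j)$ to $(v,\iota_v(e)+j)$.

The edges at $(v,i)$ arise from the edges of $J$ labeled $i,i-1,\dots,i-a+1$ at $v$, one from each. These labels are distinct because $a\leq d(v)$. Hence $K$ is simple and $a$-regular, and the map $(v,i)\mapsto v$ is locally injective. So $K$ has girth at least $g$.
\end{IEEEproof}

This completes the proof of the theorem.
\end{IEEEproof}

\section{The Serial Bit Flipping Algorithm}\label{serial}
Corollary \ref{cormain} does not hold for the serial algorithm. Let $\gamma=5$, and let $K$ be the Petersen graph in the construction of $G_K$. Corrupt the six nodes outside an independent set of size four. The other four nodes can be flipped in turn, and the decoder halts with all ten corrupt. Hence $\tau_s(5,5)\leq6$, whereas $\tau_p(5,5)=7$. Nevertheless, the bound of \cite{cnvm} can be improved for every column weight. We keep the notation of Lemma \ref{run}.

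\begin{te}\label{thmserial}
For all $\gamma\geq3$ and $g\geq3$,
\[
\tau_s(\gamma,g)\geq\Bigl(1-\frac{a}{2b}\Bigr)n_0(a,g)=
\begin{cases}
\frac12\,n_0\bigl(\frac{\gamma+1}{2},g\bigr), & \gamma\text{ odd},\\[1mm]
\frac{\gamma+4}{2\gamma+4}\,n_0\bigl(\frac{\gamma}{2},g\bigr), & \gamma\text{ even}.
\end{cases}
\]
\end{te}
\begin{IEEEproof}
Consider a failing run with $w$ initial errors, and put $n=n_0(a,g)$. Lemma \ref{run} and Theorem \ref{moore} give $|U|\geq|R|\geq n$. The first $n$ nodes of $H(U)$ span at least $b(n-w)$ edges. By Theorem \ref{moore}, the subgraph they induce has average degree at most $a$. Thus $b(n-w)\leq an/2$.
\end{IEEEproof}

For odd $\gamma$ and even $g$ this bound equals $W(\gamma,g)$, so by Theorem \ref{upper} it is exact for every such Moore pair. For column weights three and four, the two algorithms have the same capability at every girth.

\begin{te}
For $\gamma\in\{3,4\}$ and all $g\geq3$, $\tau_s(\gamma,g)=W(\gamma,g)$.
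\end{te}
\begin{IEEEproof}
The upper bounds follow from Theorem \ref{upper}. For $\gamma=3$, Theorem \ref{thmserial} gives $\tau_s\geq g/2$, as required.

Let $\gamma=4$, so that $a=2$ and $b=3$, and consider a failing run with $w$ initial errors. Call the first $w$ nodes of $U$ \textit{initial}. The graph $H(R)$ contains a cycle, and hence so does the Tanner subgraph induced by $U$. The graph $H(U)$ arises from this subgraph by contracting one edge at each check, so it contains a cycle too.

Let $v$ be the first node of $H(U)$ that lies on a cycle together with earlier nodes only. Let $F$ be the forest induced by the nodes before $v$. If $v$ is initial, then $w\geq g\geq W(4,g)$. So assume that $v$ is not initial. Node number $w+1$ has three earlier neighbors, so $w\geq3$. This settles $g\leq4$, and we assume from now on that $g\geq5$.

We claim that, for any subtree $T$ of $F$, the number of nodes of degree at most two in $T$ does not exceed the number of initial nodes in the component of $F$ containing $T$. Let $u$ be such a node. If $u$ is initial, assign it to itself. Otherwise, $u$ is joined to an earlier node by an edge outside $T$. Follow this edge, continue to earlier neighbors until an initial node is reached, and assign that node to $u$. Since $F$ is a forest, these paths do not return to $T$ and are disjoint for different $u$. This proves the claim.

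Choose three earlier neighbors of $v$, two of which lie in the same component of $F$. Suppose that the third lies in another component. That component contains an initial node, so by the claim the path joining the first two has at most $w-1$ nodes. This path forms a cycle with $v$, and hence $w\geq g$.

Suppose instead that all three lie in one component. Let $T$ be the smallest subtree containing them, and let it have $s$ edges. At most one node of $T$ has degree greater than two, so the claim gives $s\leq w$. The three pairwise distances sum to $2s$, and each is at least $g-2$. Thus $2w\geq3g-6\geq2g-1$, and again $w\geq g$.
\end{IEEEproof}

\section{Concluding Remarks}\label{concl}
We obtained a bound on the error correction capability of parallel bit flipping that depends only on the column weight and the girth, and we identified all cases in which it is attained. For every column weight, we also determined the capability of both algorithms up to a constant factor, in terms of the order of a cage.

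We have not found the exact value of $\tau_p(\gamma,g)$ for all parameters. Doing so would settle a classical problem: by Corollary \ref{exact}, $\tau_p(2q+1,6)=q^2+q+1$ if and only if a projective plane of order $q$ exists. Similarly, Theorem \ref{thmcage} shows that finding the exponential growth rate of $\tau_p$ in $g$ is equivalent to finding that of $n_c(a,g)$.

Three questions remain. We do not know whether the factor $2a^2$ in Theorem \ref{thmcage} can be replaced by an absolute constant. For the serial algorithm with $\gamma\geq5$, we do not claim that Theorem \ref{thmserial} is sharp when $\gamma$ is even or $g$ is odd. Finally, we have not considered the generalized LDPC codes of \cite{cnvm}, for which a direct analysis of one round may also improve on the expansion argument.

\end{document}
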